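\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathbb O}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\En}{\mathrm{En}}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Moduli of polarized Enriques surfaces -- birational aspects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
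Dutour Sikiri\'c and Hulek found that the moduli spaces of numerically polarized Enriques surfaces come from $87$ conjugacy classes of arithmetic groups. We prove that such a moduli space is rational whenever the root system orthogonal to the polarization has a component of type $D$ or $E$, and also when this root system is $A_6$. This covers $32$ of the $87$ classes. Hence the moduli spaces fall into at most $56$ birational classes. The proofs use explicit models and need no computer.
\end{abstract}

\section{Introduction}

Let $S$ be a complex Enriques surface. Its divisors modulo numerical equivalence form the lattice
\[
\Num(S)\cong E_{10}:=U+E_8(-1),
\]
and its period lies in the domain $\mathcal D_N$ attached to $N=U+U(2)+E_8(-2)$. Fix a primitive vector $h\in E_{10}$ with $h^2>0$. Reducing its stabilizer modulo $2$ gives a subgroup $\bar\Gamma_h$ of $\Orth^+(\FF_2^{10})$, whose preimage in $\Orth^+(N)$ is denoted by $\Gamma_h^+$. Gritsenko and Hulek \cite{GH} identified an open subset of the $10$-dimensional variety
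\[
\cM_{\En,h}=\Gamma_h^+\backslash\mathcal D_N
\]
with the moduli space of Enriques surfaces with numerical polarization $h$. They concluded that these spaces belong to finitely many birational classes.

The main theorem of Dutour Sikiri\'c and Hulek \cite{DH} makes this effective. The groups $\Gamma_h^+$ form exactly $87$ conjugacy classes, so there are at most $87$ birational classes. Groups which are not conjugate may still have birational quotients, and one is led to

\begin{question}\label{qu:number}
How many birational classes do the varieties $\cM_{\En,h}$ form? Can the bound $87$ be lowered substantially?
\end{question}

Kond\=o \cite{Kon} proved that the moduli space of unpolarized Enriques surfaces is rational. For polarized surfaces, rationality is known in a few classical cases of small degree \cite{Cas,Dol2}. Many further spaces are known to have negative Kodaira dimension \cite{GH}, or to be uniruled or unirational \cite{CDGK}. These properties do not identify a birational class. We therefore also ask

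\begin{question}\label{qu:rational}
Which of the varieties $\cM_{\En,h}$ are rational?
\end{question}

Let $R(h)$ be the finite root system of the $(-2)$-vectors of $E_{10}$ orthogonal to $h$.

\begin{theorem}\label{teo:main}
The variety $\cM_{\En,h}$ is rational in each of the following cases:
\begin{itemize}
\item[(i)] $R(h)$ has a component of type $D$ or $E$;
\item[(ii)] $R(h)=A_6$.
\end{itemize}
Case (i) consists of $31$ of the $87$ classes, and case (ii) of one more. Consequently the varieties $\cM_{\En,h}$ form at most $56$ birational classes.
\end{theorem}

This answers Question \ref{qu:rational} for every Dynkin diagram with a branch node. It does not determine the exact number in Question \ref{qu:number}: the other $55$ classes, whose root systems have only components of type $A$, are not decided here.

Section \ref{sec:construction} describes the moduli spaces as quotients of parameter spaces of equations. Section \ref{sec:computations} proves that these quotients are rational. The main work concerns the components $E_6$, $D_5$ and $D_4$, which we treat using octonions, flows on a complete graph, and five points on a quadric, respectively. Section \ref{sec:count} collects the results and compares them with earlier work.

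\section{Construction of the moduli spaces}\label{sec:construction}

We work over $\CC$ and write $\sim$ for birational equivalence. If an algebraic group $G$ acts on a variety $B$, then $B/G$ is any variety with function field $\CC(B)^G$. By Rosenlicht's theorem its general points correspond to orbits.

\subsection{Roots and tuples of classes}

Choose $f_1,\dots,f_{10}\in E_{10}$ with $f_i^2=0$ and $f_i.f_j=1$ for $i\ne j$. Put
\[
\delta=\tfrac13(f_1+\dots+f_{10}),\qquad c=\delta-f_{10}.
\]
The vectors $f_2-f_1,\dots,f_{10}-f_9$ and $\delta-f_8-f_9-f_{10}$ are simple roots. In this order they are the nodes $-1,\dots,7$ and $8$ of \cite{DH}. The first nine form a chain, and node $8$ is joined to node $5$. For $k\le5$ the fundamental weight of node $k-2$ is $f_1+\dots+f_k$. The fundamental weights of nodes $7$ and $8$ are $c$ and $\delta$.

We may assume that $h$ lies in the fundamental chamber. Its stabilizer is then the Weyl group $W(R(h))$, generated by the reflections in the simple roots orthogonal to $h$.

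\begin{lemma}\label{lem:witt}
The conjugacy class of $\Gamma_h^+$ depends only on the type of $R(h)$.
\end{lemma}
\begin{proof}
The simple roots give a basis of the non-degenerate quadratic space $E_{10}/2E_{10}$. An isomorphism of two subdiagrams gives an isometry of the subspaces they span. By Witt's theorem this extends to the whole space, and the extension conjugates the corresponding reflections.
\end{proof}

We can thus write $\cM(R)=\cM_{\En,h}$ with $R=R(h)$. A component of type $D$ or $E$ occurs exactly when $h$ is orthogonal to the nodes $4,5,6,8$, that is, when
\begin{equation}\label{equ:h}
h=a_0c+a_1f_1+\dots+a_kf_k,\qquad a_0\ge0,\quad a_1\ge\dots\ge a_k>0,\quad k\le5.
\end{equation}
Accordingly we consider the following tuples, listed with the system $R$ of roots orthogonal to all their entries. As usual $E_5=D_5$.
\[
\begin{array}{lll}
(f_1,\dots,f_k),&2\le k\le5,&R=E_{10-k},\\
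(c,f_1,\dots,f_k),&0\le k\le5,&R=D_{9-k},\\
(\delta,f_1,f_2,f_3),&&R=A_6.
\end{array}
\]
For $h$ as in \eqref{equ:h} we have $R(h)=R+R'$. Here $\Sigma=W(R')$ is the Young subgroup of the symmetric group $\Sy_k$ which fixes $(a_1,\dots,a_k)$.

A \emph{marked surface} is an Enriques surface together with the image of one of these tuples under an isometry $E_{10}\to\Num(S)$ respecting positive cones. The group $W(R)\times\Sigma$ is both the stabilizer of $h$ and the stabilizer of the $\Sigma$-orbit of the tuple. Hence these two kinds of data determine each other. By \cite[Theorem 3.2]{GH}, the points of a dense open subset of $\cM_{\En,h}$ correspond bijectively to isomorphism classes of numerically polarized surfaces. It follows that the general points of $\cM(R)$ classify marked surfaces, and that
\begin{equation}\label{equ:young}
\cM(R+R')\sim\cM(R)/\Sigma .
\end{equation}

We shall use this in the following way. Suppose that an irreducible variety $B$ parametrizes marked surfaces, and that two general members are isomorphic exactly when they lie in one $G$-orbit. The period map $B/G\dashrightarrow\cM(R)$ is then generically injective. If $\dim B/G\ge10$, it is birational.

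\subsection{Models in products of lines}\label{subsec:lines}

Let $\mathbf N$ be the group of transformations $x\mapsto tx^{\pm1}$ of $\PP^1$. This is the centralizer of $x\mapsto-x$. Let $\varrho$ be the involution of $(\PP^1)^k$ changing the signs of all affine coordinates. We use the following $K3$ surfaces $X$, the first being Horikawa's model \cite{Hor}:
\begin{itemize}
\item for $k=2$, the double cover branched along a general invariant form of degree $(4,4)$, with parameter space $B_2=\PP^{12}$;
\item for $k=3$, the zero set of a general invariant form of degree $(2,2,2)$, with $B_3=\PP^{13}$;
\item for $k=4$, the common zero set of a general even and a general odd form of degree $(1,1,1,1)$, with $B_4=\PP^7\times\PP^7$.
\end{itemize}
For $k=4$ the base locus of the even forms consists of eight fixed points of $\varrho$, and that of the odd forms consists of the other eight. In all cases, therefore, $X$ is smooth by Bertini's theorem, and $\varrho$ gives a free involution. For $k=2$ one takes the lift which also changes the sign of the square root.

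The $k$ projections give isotropic classes on the Enriques quotient, with pairwise products $1$. For $k\le5$ every such sequence extends to one of length ten \cite[Corollary 2.5.6]{CD}, so we obtain marked surfaces.

An isomorphism of marked surfaces lifts to the $K3$ covers, preserves the $k$ elliptic pencils and commutes with the involution. It is therefore induced by $\mathbf N^k$, and the converse is clear. As $\dim B_k-k=10$, we obtain $\Sy_k$-equivariant equivalences
\begin{equation}\label{equ:lines}
\cM(E_{10-k})\sim B_k/\mathbf N^k,\qquad k=2,3,4.
\end{equation}

\subsection{Pairs of nets of conics}\label{subsec:nets}

We recall the model of Cossec and Verra \cite{Cos,Ver1}; see also \cite{Lie}. The $K3$ cover of a general pair $(S,c)$ is the intersection of three quadrics
\[
X=\{(x:x')\in\PP^5\mid A(z)(x)=A'(z)(x')\text{ for all }z\in\CC^3\},
\]
with involution $(x:x')\mapsto(x:-x')$. Here $A$ and $A'$ are general linear maps from $\CC^3$ to the space of ternary quadratic forms. The pair $(A,A')$ is unique up to linear changes of $z$, $x$, $x'$ and up to the exchange $\iota$ of $A$ and $A'$. Ordering the two nets amounts to choosing one of the two line bundles of class $c$.

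The cubics $\det A=0$ and $\det A'=0$ meet in nine points. Each gives a quadric $ab=a'b'$ of rank $4$ containing $X$. Its two rulings correspond to the two bijections between the pairs of lines $\{a,b\}$ and $\{a',b'\}$. Each ruling cuts out an invariant pencil of elliptic quartics, and so defines a class $f\in\Num(S)$ with $f^2=0$ and $f.c=2$. Different rulings give different pencils, since the spans of the quartics recover the ruling.

These $18$ classes are all the classes with $f^2=0$ and $f.c=2$. Indeed $f-c/2$ must be one of the $18$ vectors of square $-1$ in the dual of $c^\perp=D_9(-1)$. On these vectors $W(D_9)$ acts by permutations and even sign changes. Thus, for $k\le5$, \emph{a marking $(c,f_1,\dots,f_k)$ is an ordered choice of $k$ of the nine quadrics, with a ruling of each.} We write the chosen quadrics as $A_i=A_i'$.

\section{The computations}\label{sec:computations}

\subsection{Some basic facts on quotients}

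We use the no-name lemma in the following form; see \cite{CTS}.

\begin{lemma}\label{lem:noname}
Let a linear algebraic group $G$ act generically freely on an irreducible variety $B$, and let $E$ be a $G$-vector bundle of rank $n$ on $B$. Then $E$ has $n$ invariant rational sections which form a basis at the general point.
\end{lemma}

In particular $E$, $E/\{\pm1\}$ and $\PP(E)\times\CC$ are all equivariantly birational to $B\times\CC^n$, with trivial action on $\CC^n$.

We call a variety with an $\Sy_k$-action \emph{standard} if it is equivariantly birational to a linear representation containing the permutation representation $\CC^k$. By Lemma \ref{lem:noname} and the theorem on symmetric functions, the quotient of a standard variety by any Young subgroup is rational.

The next lemma is also well known.

\begin{lemma}\label{lem:index2}
If $G\subset\GL(V)$ has a diagonalizable subgroup $D$ of index at most $2$, then $V/G$ is rational.
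\end{lemma}
\begin{proof}
There is a basis of eigenvectors for $D$ which $G$ permutes up to scalars. The field $\CC(V)^D$ is generated by a lattice of monomials, on which $G/D$ acts. A lattice with an involution is a direct sum of trivial, sign and regular modules. After rescaling, the field therefore has independent generators on which the involution acts by $u\mapsto\pm u$, by $u\mapsto1/u$, or by exchanging two of them. In the second case replace $u$ by $(u-1)/(u+1)$. The involution is now linear and can be diagonalized, so its invariants are again generated by a lattice of monomials.
\end{proof}

\subsection{The components $E_8$ and $E_7$}

\begin{theorem}\label{teo:E78}
The varieties $\cM(E_8)$ and $\cM(E_8+A_1)$ are rational. The $\Sy_3$-variety $\cM(E_7)$ is standard.
\end{theorem}
\begin{proof}
We use \eqref{equ:lines}. For $k=2$ put $u=x_1x_2$ and $v=x_1/x_2$. After division by $x_1^2x_2^2$, the invariant forms are the sums $\sum b_{mn}u^mv^n$ over $|m|+|n|\le2$. The group $\mathbf N^2\rtimes\Sy_2$ acts by rescaling, inverting and exchanging $u$ and $v$. Rescale so that $b_{1,0}=b_{-1,0}$ and $b_{0,1}=b_{0,-1}$. On this linear subspace the remaining group is generated by the scalars, the maps $u\mapsto\pm u^{\pm1}$ and $v\mapsto\pm v^{\pm1}$, and the exchange of $u$ and $v$. All but the exchange generate a diagonalizable group. Lemma \ref{lem:index2} applies to the whole group and to the subgroup coming from $\mathbf N^2$.

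For $k=3$ divide by $x_1x_2x_3$. The monomials become $x_i^{\pm1}$ and $x_1^{\pm1}x_2^{\pm1}x_3^{\pm1}$. After rescaling the $x_i$ and the equation, a general form reads
\[
\sum_i a_i(x_i+x_i^{-1})+\sum_{I\subset\{1,2,3\}}b_I\prod_{i\in I}(x_i-x_i^{-1})\prod_{i\notin I}(x_i+x_i^{-1}),\qquad b_\emptyset=1 .
\]
Only the substitutions $x_i\mapsto\pm x_i^{\pm1}$ remain. Let $\{i,j,l\}=\{1,2,3\}$. Then $x_i\mapsto-x_i$ changes the signs of $a_j$ and $a_l$, while $x_i\mapsto1/x_i$ changes the signs of the $b_I$ with $i\in I$. The invariant field is generated by the ten functions
\[
a_ja_l/a_i,\qquad b_{\{i\}}^2,\qquad b_I\Big/\prod_{i\in I}b_{\{i\}}\quad(|I|\ge2).
\]
The group $\Sy_3$ permutes them, with three orbits of length three.
\end{proof}

\subsection{The component $E_6$}

Write the two equations of $X\subset(\PP^1)^4$ as the even and the odd part of $\sum b_Ix^I$, where $I\subset\{1,2,3,4\}$. Let $\cT$ be the $10$-dimensional quotient of the torus of all $(b_I)$ by the rescalings of the $x_i$ and of the two equations. The group $\mathbf B=\{\pm1\}^4\rtimes\Sy_4$ acts on $\cT$ by permuting coordinates, the $i$-th sign change acting by $I\mapsto I\triangle\{i\}$. By \eqref{equ:lines},
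\[
\cM(E_6)\sim\cT/\{\pm1\}^4 .
\]

There is a second action. Let $\CC^8=H_1\perp\dots\perp H_4$ be a sum of hyperbolic planes, and regard the $b_I$ as coordinates on its spin module $\bigwedge\CC^4=\Delta^+\oplus\Delta^-$. The group $\Orth_8$ acts on $\PP(\Delta^+)\times\PP(\Delta^-)$, with elements of determinant $-1$ exchanging the factors. The quotient by $\prod\SO(H_i)$ is again $\cT$. The normalizer of this torus induces an action of $\mathbf B$ on $\cT$, which we write as $g*b$.

The first sign change, given by Clifford multiplication, acts as before. A transposition $(i,i+1)$ acts as before, except for a factor $-1$ on the $b_I$ with $i,i+1\in I$. These elements generate $\mathbf B$, so $g*(bb')=g(b)\,(g*b')$ for all $g$.

\begin{lemma}\label{lem:signs}
The two actions of $\mathbf B$ on $\cT$ are conjugate by a birational map.
\end{lemma}
\begin{proof}
Let $\mathbf B$ act on $\xi\in\CC^4$ by signed permutations. Define $\sigma(\xi)\in\cT$ by the products familiar from Schur's Pfaffian identity:
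\[
\sigma(\xi)_I=\prod_{i<j,\ i,j\in I}m_{ij},\qquad m_{ij}=\frac{\xi_i-\xi_j}{\xi_i+\xi_j}.
\]
Then $\sigma(g\xi)=g*\sigma(\xi)$. For $g=(i,i+1)$ this follows from $m_{ji}=-m_{ij}$. The first sign change inverts each $m_{1j}$, and the two sides then differ by the rescaling $x_j\mapsto m_{1j}x_j$ for $j>1$, which is trivial in $\cT$.

Next put
\[
\rho_i(b)=\prod_I b_I^{(-1)^{|I\setminus\{i\}|}},\qquad \xi_i(b)=\prod_{j\ne i}\bigl(\rho_j(b)-\rho_j(b)^{-1}\bigr).
\]
The exponents in $\rho_i$ sum to zero over the even sets $I$, over the odd sets, and over the sets containing a given set of at most two elements. Hence the $\rho_i$ are characters of $\cT$, and they are trivial on the image of $\sigma$. They are independent, so $\xi_i(b)\ne\pm\xi_j(b)$ for general $b$ and $i\ne j$.

The $l$-th sign change fixes $\rho_l$ and inverts the other three. It therefore changes the sign of $\xi_l(b)$ only, and $b\mapsto\xi(b)$ is equivariant for the first action. Consequently $b\mapsto b\,\sigma(\xi(b))$ carries the first action to the second. Its inverse is $b\mapsto b\,\sigma(\xi(b))^{-1}$.
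\end{proof}

\begin{theorem}\label{teo:E6}
The $\Sy_4$-variety $\cM(E_6)$ is standard.
\end{theorem}
\begin{proof}
Identify $\CC^8$ with the complex octonions $\OO$, with norm $n$; see \cite{SV} for the facts used below. By triality $\Orth_8$ has a dense orbit on $\PP(\Delta^+)\times\PP(\Delta^-)$. A general pair $([s^+],[s^-])$ determines the line of vectors $e$ with $es^+\in\CC s^-$, and we may take this line to be $\CC1$. The pair is fixed by $-1$ and by the reflection in $1$, and its stabilizer in $\SO_7$ is $G_2$. So its full stabilizer is generated by $G_2$, $-1$ and the conjugation $\kappa$ of $\OO$. Lemma \ref{lem:signs} now gives
\[
\cM(E_6)\sim\{\text{decompositions }\OO=H_1\perp\dots\perp H_4\text{ into planes}\}/(G_2\times\langle\kappa\rangle),
\]
where $\Sy_4$ permutes the planes.

For a general decomposition write $1=\sum v_i$ with $v_i\in H_i$. Let $V$ be the span of the $v_i$, and put $W=V^\perp$ and $V_3=V\cap1^\perp$. The decomposition is equivalent to the data of $V_3$, the four orthogonal lines $\CC v_i$ in $V$, and the four orthogonal lines $H_i\cap W$ in $W$.

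Let $\varphi$ be the $G_2$-invariant $3$-form on $1^\perp$. Let $u_1,u_2,u_3$ be an orthonormal basis of $V_3$, and put $\varphi_0=\varphi(u_1,u_2,u_3)$ and $\theta=\varphi_0^2$. The vector $u_3-\varphi_0u_1u_2$ has norm $1-\theta$ and is orthogonal to the quaternion algebra generated by $u_1,u_2$. By Cayley--Dickson doubling, $G_2$ acts simply transitively on the orthonormal triples with a given general value of $\varphi_0$. Hence $\theta$ determines the orbit of $V_3$, and the stabilizer of $V_3$ in $G_2\times\langle\kappa\rangle$ maps isomorphically onto $\Orth(V_3)$.

The vectors $u_2u_3-\varphi_0u_1$, $u_3u_1-\varphi_0u_2$ and $u_1u_2-\varphi_0u_3$ lie in $W$. They are orthogonal and have norm $1-\theta$. Sending $u_1,u_2,u_3$ to them defines a similitude $\gamma:V_3\to W_3\subset W$, canonical up to sign. Let $w$ span the orthogonal complement of $W_3$ in $W$, and write $w=\sum w_i$ with $w_i\in H_i$. Put
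\[
\alpha_i=n(v_i),\qquad \beta_i=n(w_i)/n(w),\qquad \pi=(*\varphi)(w_1,\dots,w_4)/n(w)^2 ,
\]
where $*\varphi$ is the Hodge dual of $\varphi$. Then $\sum\alpha_i=\sum\beta_i=1$ and $\pi^2=\theta\prod\beta_i$.

Let $\Pi=\CC^4/\CC(1,1,1,1)$, and let $\cW\subset S^2\Pi$ be the span of the squares of the four standard generators $\epsilon_i$. The bases $(v_i)$ and $(w_i)$ identify $\Pi$ with $V/\CC1\cong V_3$ and with $W/\CC w\cong W_3$. The dual quadratic forms become $C=[\sum\epsilon_i^2/\alpha_i]$ and $C'=[\sum\epsilon_i^2/\beta_i]$. The similitude $\gamma$ becomes an element $g\in\PGL(\Pi)$ with $gC=C'$. We have thus attached to each general orbit a point $(g,C,\pi)$ of $\mathcal I\times\CC$, where
\[
\mathcal I=\{(g,C)\mid C\text{ is non-degenerate and }C,\,gC\in\PP(\cW)\}.
\]
The variety $\mathcal I$ is irreducible of dimension $9$, as its fibres over the pairs $(C,gC)$ are cosets of $\SO_3$.

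The point $(g,C,\pi)$ determines the orbit. First, it gives $\alpha$, $\beta$ and $\theta$, and hence $V_3$ up to $G_2$. Next, $\alpha$ determines $(v_i)$ up to the simply transitive action of $\Orth(V_3)$. Finally, for fixed $w$, the data $\beta$ and $g$ determine $(w_i)$ up to $-1$ on $W_3$, and this last operation changes the sign of $\pi$. Comparing dimensions, $\cM(E_6)\sim\mathcal I\times\CC$.

Fix $C$. The annihilator of $\cW$ is a plane in an irreducible $5$-dimensional representation of $\SO(C)$. If any two of its translates met non-trivially, all translates would contain a common line or lie in a common $3$-space. This contradicts irreducibility. So $\dim(\cW\cap g^{-1}\cW)=2$ for some $g\in\SO(C)$, and $\mathcal I\to\PGL(\Pi)$ has a fibre of dimension one. It is therefore dominant, and $\mathcal I$ is birational to the projectivization of an equivariant bundle of rank $2$ on an open subset of $\PGL(\Pi)$.

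The group $\Sy_4$ acts faithfully on $\PGL(\Pi)$ by conjugation, and on $\pi$ by the sign character. By Lemma \ref{lem:noname} we have equivariantly
\[
\cM(E_6)\sim\PP(\End\Pi)\times\CC^2\sim\End\Pi\oplus\CC .
\]
The representation $\End\Pi$ contains $\CC\oplus\Pi\cong\CC^4$.
\end{proof}

\subsection{The components $D_9$, $D_8$, $D_7$ and $D_6$}

\begin{theorem}\label{teo:D6789}
The varieties $\cM(D_9)$, $\cM(D_8)$, $\cM(D_7)$ and $\cM(D_7+A_1)$ are rational. The $\Sy_3$-variety $\cM(D_6)$ is standard.
\end{theorem}
\begin{proof}
We use Subsection \ref{subsec:nets} with $k=0,1,2,3$.

\emph{The case $k=0$.} A general net of conics is the net of polars of a unique cubic; see \cite[Section 3.2]{Dol1}. Hence $\cM(D_9)\sim\mathrm{Sym}^2\PP^9/\PGL_3$. The ordered version $(\PP^9\times\PP^9)/\PGL_3$ is the moduli space of Enriques surfaces with a line bundle of class $c$, which is rational by Casnati's theorem \cite{Cas}. Now $\PGL_3$ acts linearly on cubics, and generically freely on the Grassmannian $\mathrm{Gr}$ of pencils of cubics. Trivializing the tautological bundle by Lemma \ref{lem:noname}, we see that both quotients are birational to $\mathrm{Gr}/\PGL_3\times\CC^2$.

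\emph{The case $k=1$.} Write $A_1=\lambda x_1x_2$ and $A_1'=\lambda'x_1'x_2'$, with the ruling matching $x_i$ and $x_i'$. The coefficients of $x_3^2$ and of $x_3'^2$ are independent linear forms on the net of quadrics, and both vanish on the first quadric. Choose the other two quadrics in their kernels, complete squares, and rescale the variables. This gives
\[
\begin{array}{ll}
A_2=\alpha x_3^2+q_2(x_1,x_2),& A_2'=\beta'x_3'(x_1'+x_2')+q_2'(x_1',x_2'),\\
A_3=\beta x_3(x_1+x_2)+q_3(x_1,x_2),& A_3'=\alpha'x_3'^2+q_3'(x_1',x_2').
\end{array}
\]
Adding multiples of the first equation removes the mixed terms of $q_2$ and $q_3'$. These normal forms fill a vector space of dimension $16$.

The remaining group has three kinds of generators. The first is the torus which rescales the three equations, the pairs $(x_1,x_2)$ and $(x_1',x_2')$, and the variables $x_3$ and $x_3'$. The second is the simultaneous exchange $x_1\leftrightarrow x_2$, $x_1'\leftrightarrow x_2'$, which commutes with this torus. The third is $\iota$, combined with the exchange of the last two equations. Lemma \ref{lem:index2} applies.

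\emph{The case $k=2$.} Write $A_i=\lambda_i(x_i^2-x_3^2)$ and $A_i'=\lambda_i'(x_i'^2-x_3'^2)$ for $i=1,2$, with the rulings matching $x_i\pm x_3$ and $x_i'\pm x_3'$. Rescale $x'$ so that $x_1x_2$ and $x_1'x_2'$ have equal coefficients in $A_3$ and $A_3'$. Rescale the first two equations so that $\lambda_i+\lambda_i'=1$. Add multiples of them to the third, so that the coefficients of $x_i^2$ in $A_3$ and of $x_i'^2$ in $A_3'$ have sum zero for $i=1,2$.

The differences $\lambda_i-\lambda_i'$ and the remaining coefficients are linear coordinates on a space of dimension $11$. What is left of the group is generated by the rescaling of the third equation, the two sign changes $(x_i,x_i')\mapsto(-x_i,-x_i')$, and $\iota$. This group is diagonalizable. Lemma \ref{lem:index2} applies to it and to its extension by $\Sy_2$.

\emph{The case $k=3$.} Take the singular points of the three conics as coordinate points in each plane. For $\{i,j,l\}=\{1,2,3\}$ we can arrange
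\[
A_i=\alpha_{jl}x_j^2+2x_jx_l+\alpha_{lj}x_l^2,
\]
and likewise for $A_i'$. There remain $\iota$ and the torus $T=\Gm^3/\Gm$, which multiplies $\alpha_{jl}$ and $\alpha'_{jl}$ by $t_j/t_l$. A ruling of the $i$-th quadric is a square root $r_i$ of the ratio of the two discriminants:
\[
1-\alpha'_{jl}\alpha'_{lj}=r_i^2(1-\alpha_{jl}\alpha_{lj}).
\]
The $r_i$ are fixed by $T$, permuted by $\Sy_3$ and inverted by $\iota$. Put $a_{jl}=r_i\alpha_{jl}/(r_i-1)$ and $a'_{jl}=\alpha'_{jl}/(1-r_i)$. The equation becomes
\[
(1+r_i)/(1-r_i)=a'_{jl}a'_{lj}-a_{jl}a_{lj}.
\]
So the twelve functions $a_{jl},a'_{jl}$ are birational coordinates, and $\iota$ exchanges $a$ and $a'$.

The group $T\rtimes\Sy_3$ acts generically freely on the space $\CC^6$ of the sums $b=a+a'$, and $\iota$ changes the sign of $a-a'$. By Lemma \ref{lem:noname}, $\cM(D_6)\sim\CC^6/T\times\CC^6$, with $\Sy_3$ acting trivially on the second factor. The invariants of $T$ are generated by
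\[
p_i=b_{jl}b_{lj},\qquad s=b_{12}b_{23}b_{31},\qquad s'=b_{21}b_{32}b_{13},
\]
subject to $ss'=p_1p_2p_3$. Let $\mu$ be one coordinate of the second factor. The five functions $\mu p_i$, $\mu s$, $\mu s'$ recover $\mu$, as the product of the first three divided by the product of the last two. They are therefore birational coordinates on $\CC^6/T\times\CC$, and $\Sy_3$ permutes them.
\end{proof}

\subsection{The component $D_5$}

A \emph{flow} on the complete graph $K_m$ is a skew-symmetric $m\times m$ matrix whose rows have sum zero. Let $\mathcal F_m$ be the space of flows. Then $\dim\mathcal F_4=3$ and $\dim\mathcal F_5=6$.

Consider a general surface marked by $(c,f_1,\dots,f_4)$. Scale the four equations so that $\sum A_i=0=\sum A_i'$. The singular points of the conics $A_i$ are in general position. Identify the $x$-plane with $\PP(\mathcal F_4)$ so that the singular point of $A_i$ is the flow around the triangle avoiding $i$. The quadratic forms singular at this point are spanned by the squares $\xi_{ij}^2$ of the coordinates, $j\ne i$. The six forms $\xi_{ij}^2$ are independent. Hence
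\begin{equation}\label{equ:flownet}
A_i=\sum_{j\le4,\ j\ne i}\xi_{ij}^2/\eta_{ij},\qquad \eta_{ji}=-\eta_{ij}.
\end{equation}
The matrix $\eta$ is general and is determined up to a scalar. It extends uniquely to a flow $\eta\in\mathcal F_5$. In the same way $A'$ gives $\eta'\in\mathcal F_5$.

For $i=1,\dots,5$ equip the space $\CC^4$ of vectors $(\xi_{ij})_{j\ne i}$ with the form $\sum_j\xi_{ij}^2/\eta_{ij}$. The $i$-th row $\eta_i$ of $\eta$ is isotropic, and $\eta_i^\perp$ is given by $\sum_j\xi_{ij}=0$. So $H_i=\eta_i^\perp/\CC\eta_i$ is a quadratic plane, whose form we call $q_i$. By skew-symmetry $\sum q_i$ vanishes on flows, and therefore
\[
\Lambda=\mathcal F_5/\CC\eta\subset H_1\perp\dots\perp H_5
\]
is a maximal isotropic subspace. Moreover $\Lambda\cap H_5^\perp=\mathcal F_4$, and on this subspace $q_i=A_i$ for $i\le4$. Define $H_i'$ and $\Lambda'$ from $\eta'$ in the same way.

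A ruling of the $i$-th quadric is a connected component $I_i$ of the set of isometries $H_i\to H_i'$. Under the natural isomorphism $\bigwedge^2H_i\cong\bigwedge^4\CC^4$, the discriminant of $q_i$ is $-1/\prod_j\eta_{ij}$. So $I_i$ is specified by the determinant $y_i$ of its elements. Put $r_{ij}=\eta'_{ij}/\eta_{ij}$. Then $y_1,\dots,y_4$ satisfy the first of the equations
\begin{equation}\label{equ:y}
y_i^2=\prod_{j\ne i}r_{ij},\qquad \prod_{i=1}^5y_i=\prod_{i<j}r_{ij}.
\end{equation}
We define $y_5$ by the second equation. The first then also holds for $i=5$, and $y_5$ specifies a component $I_5$. We have shown that
\begin{equation}\label{equ:D5}
\cM(D_5)\sim\{(\eta,\eta',y)\}/(\Gm^2\rtimes\langle\iota\rangle).
\end{equation}
Here $(u,u')\in\Gm^2$ acts by $(u\eta,u'\eta',(u'/u)^2y)$, and $\iota$ acts by $(\eta',\eta,y^{-1})$.

The right hand side has an evident action of $\Sy_5$. We must check that it is the action needed in \eqref{equ:young}.

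\begin{lemma}\label{lem:symmetry}
The right hand side of \eqref{equ:D5} is $\Sy_5$-equivariantly birational to the moduli space of surfaces marked by $(f_1,\dots,f_5)$.
\end{lemma}
\begin{proof}
For $t\in I_1\times\dots\times I_5$ the subspaces $t\Lambda$ and $\Lambda'$ lie in the same family of maximal isotropic subspaces. Indeed this holds for $\eta=\eta'$ and $y=1$, and the space of triples $(\eta,\eta',y)$ is connected. Put
\[
\Theta=\{t\in I_1\times\dots\times I_5\mid\dim(t\Lambda\cap\Lambda')=3\}.
\]
We claim that for general data $\Theta$ is birational to the $K3$ surface $X$.

Identify each $H_i$ and $H_i'$ with a fixed plane, in such a way that $I_i=\SO(H_i)$. Within its family, a general maximal isotropic subspace is determined up to $\SO(H_5)$ by its intersection with $H_5^\perp$. On this intersection $q_1,\dots,q_4$ span a net of the form \eqref{equ:flownet}. So $\Lambda$ and $\Lambda'$ may be taken general. It suffices to prove the claim for the total spaces of $\Theta$ and of $X$ obtained by letting $\Lambda$ and $\Lambda'$ vary. Both total spaces are irreducible.

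At a general point of the first, $t\Lambda\cap\Lambda'$ is a general isotropic $3$-space. It meets $H_5^\perp$ in a line $\CC w'$ with $q_i(w')\ne0$ for $i\le4$, and $(t^{-1}w':w')$ is a point of $X$.

Conversely, a general point $(w:w')$ of $X$ determines $t_1,\dots,t_4$ by the conditions $t_iw_i=w_i'$. For $t_5=1$ the spaces $t\Lambda/\CC w'$ and $\Lambda'/\CC w'$ are general maximal isotropic subspaces, of the same family, in the $8$-dimensional space $w'^\perp/\CC w'$. Two such subspaces meet exactly when their pure spinors are orthogonal, and if distinct they then meet in a plane. The group $\SO(H_5)$ acts on the half-spin module with weights $\pm\frac12$. So the condition on $t_5$ has the form $at_5+b=0$ with $ab\ne0$, and it has exactly one solution. This proves the claim.

Under this map the Enriques involution becomes $t\mapsto-t$, and for $i\le4$ the function $t_i$ defines the pencil of class $f_i$. The definition of $\Theta$ is symmetric in the five indices, and birational $K3$ surfaces are isomorphic. Hence $t_5$ defines a fifth isotropic class $f_5$. Permuting the indices preserves the Enriques surface and permutes $f_1,\dots,f_5$. In particular $f_i.f_j=1$ for all $i\ne j$.

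We obtain an equivariant rational map from \eqref{equ:D5} to the moduli space of surfaces marked by $(f_1,\dots,f_5)$. It commutes with the maps to the moduli space of unpolarized surfaces. These two maps have the same degree by Lemma \ref{lem:witt}, so our map is birational.
\end{proof}

\begin{theorem}\label{teo:D5}
The $\Sy_5$-variety $\cM(D_5)$ is standard.
\end{theorem}
\begin{proof}
The idea is to choose the ratios $r_{ij}$ first. The equations \eqref{equ:y} define a $10$-dimensional torus, with coordinates $y_i$ and $r_{ij}$ for $i,j\le4$. It has degree $16$ over the torus of all $r_{ij}$. For $z=(z_{ij})\in\Gm^{10}$, indexed by unordered pairs, put
\[
r_{ij}=\prod_{\{l,m\}\cap\{i,j\}=\emptyset}z_{lm},\qquad y_i=\prod_{\{l,m\}\not\ni i}z_{lm}.
\]
This solves \eqref{equ:y}. The exponent matrix of $z\mapsto r$ is the adjacency matrix of the Petersen graph. Its eigenvalues are $3,-2,1$, with multiplicities $1,4,5$, so its determinant is $48$. Hence $z\mapsto(r,y)$ is an isogeny of degree $3$, and its kernel consists of the scalar cube roots of unity.

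Let $E_z$ be the vector space of pairs of flows $(\eta,\eta')$ with $\eta'_{ij}=r_{ij}\eta_{ij}$. It is defined by eight linear equations in the ten unknowns $\eta_{ij}$, so $\dim E_z\ge2$. If one coordinate vanished on $E_z$ for general $z$, then by symmetry all would. Thus the general element of a general $E_z$ has no zero coordinate. Pairs of flows without zero coordinates form an irreducible variety of dimension $12$. It follows that $E$ has rank $2$ generically and that a general pair of flows occurs in it. Therefore $\cM(D_5)$ is the quotient of $E$ by the transformations
\[
(z,\eta,\eta')\mapsto(sz,u\eta,s^3u\eta'),\qquad \iota:(z,\eta,\eta')\mapsto(z^{-1},\eta',\eta),
\]
where $s,u\in\Gm$.

Let the same formulas act on the trivial bundle $E'$ of triples $(z,a,a')$ with $a,a'\in\CC$, and let $\Sy_5$ act on $z$ only. The parameter $u$ acts trivially on $\mathrm{Hom}(E,E')$, and the remaining group $(\Gm\rtimes\langle\iota\rangle)\times\Sy_5$ acts generically freely on the base. By Lemma \ref{lem:noname} there is an equivariant isomorphism $E\cong E'$ over a dense open set. So we may replace $E$ by $E'$.

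On $E'$ the condition
\[
a'/a=\Bigl(\sum z_{ij}\Bigr)\Big/\Bigl(\sum z_{ij}^{-1}\Bigr)
\]
is invariant under $\iota$ and $\Sy_5$. Its two sides have weights $3$ and $2$ in $s$, so it is achieved by exactly one value of $s$. The parameter $u$ then removes the common scale of $a$ and $a'$. Thus
\[
\cM(D_5)\sim\Gm^{10}/(z\mapsto z^{-1})\sim\CC^{10}/\{\pm1\},
\]
where the second map is $z_{ij}\mapsto(z_{ij}-1)/(z_{ij}+1)$. View $\CC^{10}$ birationally as a line bundle over $\PP^9$. Lemma \ref{lem:noname} gives $\CC^{10}/\{\pm1\}\sim\CC^{10}$ equivariantly. The permutation representation on pairs contains $\CC^5$.
\end{proof}

\subsection{The component $D_4$}

Let $Q\subset\PP^3$ be the quadric $u_1^2+u_2^2+u_3^2+u_4^2=0$. Let $G\subset\Aut Q$ be the group of order $32$ generated by the sign changes and by the permutations $(12)(34)$ and $(13)(24)$.

\begin{lemma}\label{lem:Q5}
There is an $\Sy_5$-equivariant birational map $\cM(D_4)\sim Q^5/G$.
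\end{lemma}
\begin{proof}
We first consider a single general net $A$. Let $F$ be its discriminant cubic, with line class $\ell$. The lines contained in the singular conics form the Cayleyan cubic $\tilde F$ in the dual plane. It is a connected \'etale double cover of $F$, with covering involution $\tau$. By Hesse's theorem, the net up to changes of $x$ is equivalent to the plane cubic $F$ together with such a cover; see \cite[Section 3.2]{Dol1}.

The line class $\tilde\ell$ of $\tilde F$ has norm $\ell$, because the conics of the net through a point form a pencil. There are two classes of norm $\ell$, and $\tau$ exchanges them since their degree is odd. Now choose five points $p_j\in F$ and a line $\tilde p_j$ of each conic $A(p_j)$. Up to projective equivalence, these data and the net amount to the isomorphism class of
\[
(\tilde F,\tau,m,\tilde p_1,\dots,\tilde p_5),\qquad m=\textstyle\sum\tilde p_j-\tilde\ell .
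\]

The class $m$ has degree $2$. The involution of the pencil $|m|$ and $\tau$ generate a four-group with quotient $\PP^1$. Hence
\[
\tilde F=\{u_1^2=g_1(\lambda),\ u_2^2=g_2(\lambda)\}
\]
for binary quadratic forms $g_1,g_2$. Here $\tau$ changes both signs, and $|m|$ is the projection to the conic $u_1^2=g_1$. The data are thus equivalent to five points $\lambda_j\in\PP^1$ up to $\PGL_2$, together with two rows $(u_{1j})$ and $(u_{2j})$, each up to a scalar, such that $u_{ij}^2=g_i(\lambda_j)$ for some quadratic forms $g_i$. Replacing $\tilde p_j$ by $\tau\tilde p_j$ changes $m$ to the other class of the same norm. It therefore exchanges the two rows and changes the sign of the $j$-th column.

The pencil $\lambda$ on $F$ is $|\sum p_j-\ell|$. By the residue theorem, the values at the $p_j$ of the sections of $\ell$ and of $\sum p_j-\ell$ form annihilators of each other. So $(p_j)$ in $\PP^2$ and $(\lambda_j)$ in $\PP^1$ are associated configurations, and they determine each other up to projective equivalence; compare \cite{EP}.

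For two nets with five common points $p_j$ we therefore obtain the same $\lambda_j$, and a $4\times5$ matrix $u$ with $u_{ij}^2=g_i(\lambda_j)$, taken up to scaling of rows. Matching $\tilde p_j$ with $\tilde p_j'$ gives the five rulings. To pass to $\cM(D_4)$ we divide by $\iota$, which permutes the rows by $(13)(24)$, and by five involutions, the $j$-th of which applies $(12)(34)$ and changes the sign of column $j$. The product of these five is $(12)(34)$. So the group is generated by the sign changes of the columns and the two row permutations.

We now forget the $\lambda_j$. The columns of $(u_{ij}^2)$ are five general points of a plane in $\PP^3$. The unique conic through them is $\lambda\mapsto(g_1:\dots:g_4)$, and it recovers the $\lambda_j$ and the $g_i$. The equations $u_{ij}^2=g_i(\lambda_j)$ then fix the scale of each column up to sign. Hence $\cM(D_4)$ is birational to the space of matrices $u$ for which $(u_{ij}^2)$ has rank $3$, modulo scaling of rows and columns and modulo the two row permutations.

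Scale the rows so that the linear relation reads $\sum_iu_{ij}^2=0$ for all $j$. This determines the scaling up to signs and a common factor. The columns are now five general points of $Q$, taken up to $G$.
\end{proof}

\begin{theorem}\label{teo:D4}
The variety $\cM(D_4)/\Sigma$ is rational for every Young subgroup $\Sigma\subset\Sy_5$.
\end{theorem}
\begin{proof}
Regard $\CC^4$ as the complex quaternions and let $s$ be conjugation. Then $Q=\PP^1\times\PP^1$, where $s$ exchanges the factors, and $\Aut Q=\PGL_2^2\rtimes\langle s\rangle$. The left and right multiplications by the quaternion units lie in $G$, and so does $s$. Comparing orders gives $G=K^2\rtimes\langle s\rangle$ for a four-group $K\subset\PGL_2$. The variety $\PGL_2/K$ is rational, being generically a torsor over $\PP^1/K$ under a Borel subgroup.

The group $\Aut Q$ acts generically freely on $P=Q^5/\Sigma$. Over $k_0=\CC(P/\Aut Q)$ this gives a torsor, and hence a form of $Q$. This form is the Weil restriction of a conic over a quadratic extension $k_1/k_0$. It carries a zero-cycle of degree $5$. So the conic has a point of odd degree and is $\PP^1$. The torsor is therefore induced from $\langle s\rangle$.

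It follows that the generic fibres of $P/G$ and $P/\langle s\rangle$ over $P/\Aut Q$ are the Weil restrictions from $k_1$ of $\PGL_2/K$ and of $\PGL_2$. Both are rational over $k_0$ of dimension $6$. Hence
\[
P/G\sim P/\langle s\rangle\sim(\CC^5\oplus\CC^5)/(\Sigma\times\langle s\rangle).
\]
After taking sums and differences, $s$ acts by $1$ on the first summand and by $-1$ on the second. By Lemma \ref{lem:noname} the quotient is birational to $\CC^5/\Sigma\times\CC^5$.
\end{proof}

\subsection{The root system $A_6$}

A branch node is not necessary for rationality, as the last case shows.

\begin{theorem}\label{teo: A6}
The variety $\cM(A_6)$ is rational.
\end{theorem}
\begin{proof}
Let $S$ be a general surface marked by $(\delta,f_1,f_2,f_3)$. Its $K3$ cover is a surface $X\subset(\PP^1)^3$ as in Subsection \ref{subsec:lines}. We use the same letters for classes on $S$ and their pull-backs. Put $d=\delta-f_1-f_2-f_3$. On $S$ the class $d-\sum_{i\in I}f_i$ has square $-2$ for $|I|=0,3$ and square $-4$ for $|I|=1,2$. Since $S$ contains no smooth rational curve, a line bundle of negative square has no $H^0$ and no $H^2$.

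By Riemann--Roch, the classes of square $-2$ have no cohomology on $X$. For $\{i,j,l\}=\{1,2,3\}$ the nine spaces
\[
U_i=H^0(X,f_i),\qquad V_i=H^1(X,d-f_i),\qquad W_l=H^1(X,d-f_i-f_j)
\]
are planes. Each is the sum of an even and an odd line for the involution. Beilinson's spectral sequence \cite{Bei}, formed from the resolution of the diagonal in each factor $\PP^1$, gives
\[
0\to\bigoplus_l W_l\otimes\mathcal O(-f_i-f_j)\to\bigoplus_i V_i\otimes\mathcal O(-f_i)\to\mathcal O_X(d)\to0 .
\]
The first map consists of six even tensors in $W_l^*\otimes V_i\otimes U_j$, one for each permutation $(i,j,l)$.

Conversely, six general even tensors define a marked surface through their determinant and cokernel. Indeed, smoothness of the determinant and freeness of the involution are open conditions, and they hold in the case just constructed. There is no $\mathrm{Hom}$ or $\mathrm{Ext}^1$ from the middle term to the left term, so an isomorphism of cokernels lifts uniquely to the resolutions. Hence $\cM(A_6)$ is birational to the space of six even tensors, modulo those changes of homogeneous bases in the nine planes which keep all tensors even.

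Call a tensor black or white according to the sign of $(i,j,l)$. Each plane occurs in one black and one white tensor, and each such pair shares one plane. We can thus arrange the planes in a $3\times3$ array, whose rows belong to the black tensors and whose columns belong to the white ones.

Normalize the four coefficients of each black tensor to be $1$. The coefficients of the white tensors $w_1,w_2,w_3$ are indexed by the group $K$ of even vectors in $\FF_2^3$. In each row we may still rescale the three planes by scalars of product $1$, exchange the two basis vectors in an even number of the planes, and change the signs of all three odd basis vectors. The effects on the white tensors are, respectively:
\begin{itemize}
\item[(a)] rescaling the $w_j$ by scalars of product $1$;
\item[(b)] translating the indices of $w_j$ by $\kappa_j\in K$, where $\kappa_1+\kappa_2+\kappa_3=0$;
\item[(c)] multiplying all three $w_j$ by the same character of $K$.
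\end{itemize}

Pass to the Fourier coefficients $w_{j,\chi}$, $\chi\in K^*$. Then (b) multiplies $w_{j,\chi}$ by $\chi(\kappa_j)$, and (c) translates $\chi$. The invariants of (a) and (b) are generated by ten functions. Four of them are the products $w_{1,\chi}w_{2,\chi}w_{3,\chi}$. The other six are the ratios
\[
\frac{w_{j,\chi_1}w_{j,\chi_2}}{w_{j,\chi_3}w_{j,\chi_4}},\qquad j=1,2,
\]
one for each partition of $K^*$ into two pairs. The four-group (c) permutes the products, and it fixes or inverts each ratio. Replacing each ratio $r$ by $(r-1)/(r+1)$ makes this action linear. Lemma \ref{lem:index2} finishes the proof.
\end{proof}

\section{Enumerating birational classes}\label{sec:count}

\subsection{The rational classes}

\begin{proof}[Proof of Theorem \ref{teo:main}]
In case (i) the vector $h$ has the form \eqref{equ:h}. Rationality follows from \eqref{equ:young} and Theorems \ref{teo:E78}, \ref{teo:E6}, \ref{teo:D6789}, \ref{teo:D5} and \ref{teo:D4}. Case (ii) is Theorem \ref{teo: A6}.

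Table \ref{tab:rational} lists the root systems which occur. By Lemma \ref{lem:witt} each gives one conjugacy class. Comparing subdiagrams with \cite[Tables 1 and 2]{DH} shows that these are $32$ different classes among the $87$. They form a single birational class, so the total number of birational classes is at most $87-31=56$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccccccc|}
\hline
$R\ \backslash\ R'$&$\emptyset$&$A_1$&$2A_1$&$A_2$&$A_2+A_1$&$A_3$&$A_4$\\
\hline
$E_8$&2&1&&&&&\\
$E_7$&15&6&&4&&&\\
$E_6$&45&23&18&12&&8&\\
$D_9$&3&&&&&&\\
$D_8$&5&&&&&&\\
$D_7$&13&9&&&&&\\
$D_6$&34&21&&16&&&\\
$D_5$&60&43&36&29&26&19&14\\
$D_4$&76&64&55&50&46&37&30\\
$A_6$&40&&&&&&\\
\hline
\end{tabular}
\caption{The $32$ rational varieties $\cM(R+R')$. Each entry is the number of the conjugacy class in \cite[Tables 1 and 2]{DH}.}\label{tab:rational}
\end{table}

Recall that $\phi(h)$ is the least degree of $h$ on a non-zero effective isotropic class.

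\begin{corollary}
If $\phi(h)\le2$, then $\cM_{\En,h}$ is rational. If $\phi(h)=3$, the same holds except possibly when $h$ is equivalent to $\delta+af_1$ with $a\ge0$.
\end{corollary}
\begin{proof}
For $h$ in the fundamental chamber we have $\phi(h)=h.f_1$. The fundamental weights of the nodes $8,6,4,5$ have degrees $3,4,5,6$ on $f_1$, and $f_1$ is the only fundamental weight of degree zero. So, apart from the stated exception, $h$ has the form \eqref{equ:h}.
\end{proof}

\subsection{Relationship with earlier work}

The classical rationality results concern Enriques surfaces with a line bundle. They are Casnati's theorem in degree $4$ \cite{Cas}, and the cases of the Enriques sextics and of the class $2f_1+2f_2$ discussed by Dolgachev \cite{Dol2}. The corresponding root systems are $D_9$, $E_7+A_2$ and $E_8+A_1$. Of these results we used only Casnati's, and only for $D_9$. The last substitution in the case $D_6$ is of the kind used by Formanek \cite{For} for pairs of $3\times3$ matrices.

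Ciliberto, Dedieu, Galati and Knutsen \cite{CDGK} write a polarization as a sum of isotropic classes. They prove unirationality or uniruledness when at most five classes are needed, or when the decomposition is sufficiently symmetric. Their parameter spaces dominate the moduli spaces, which does not decide rationality. Our models are birational, and they also reach polarizations such as those with $R(h)=D_4$, which need at least six isotropic classes and first occur in degree $234$.

The class of least degree left undecided is that of the Fano polarization $\delta$, with root system $A_9$. It is unirational by Verra \cite{Ver2}. At the other end, Gritsenko has announced that the class $R(h)=\emptyset$, of minimal degree $1240$, is of general type; see \cite{GH}.

\end{document}
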